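\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\title[Upper bounds in and near pyramids]{Upper bounds of precompact sets of metric measure spaces in and near pyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

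\begin{abstract}
We prove that a box-precompact subset of a pyramid has upper bounds for the Lipschitz order arbitrarily close to the pyramid, provided that its closure contains at most countably many noncompact spaces. This covers all measured Gromov--Hausdorff precompact subsets. Neither the error nor the proviso can be removed. A convergent sequence of three-point spaces may have no upper bound in the pyramid, contrary to a theorem stated by Kazukawa and Yokota, and all upper bounds of a box-compact subset may lie at box distance almost one from the pyramid. We also characterize the sets with a compact upper bound.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{mm-space} we mean a complete separable metric space $(X,d_X)$ together with a Borel probability measure $\mu_X$ of full support. Gromov~\cite{G} equipped the set $\cX$ of their isomorphism classes with the \emph{box distance} $\Box$ and the \emph{Lipschitz order} $\prec$, and he compactified $\cX$ by means of \emph{pyramids}, which are closed, downward closed and directed subsets of $\cX$. We follow the terminology of Shioya~\cite{S}. We write $\cY\prec X$ if $Y\prec X$ for all $Y\in\cY$, and abbreviate Gromov--Hausdorff to GH.

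Kazukawa and Yokota \cite[Theorem~1.1]{KY2} stated that a GH-precompact set $\cY$ of compact mm-spaces in a pyramid $\cP$ always has a compact upper bound $X\in\cP$. They proposed this as a step towards the same conclusion, without compactness of $X$, for all $\Box$-precompact sets. It turns out that their statement is false. Our main theorem is a corrected form of it, valid under a weaker assumption.

\begin{thm}\label{thm;main}
Let $\cP$ be a pyramid and $\cY\subset\cP$ a $\Box$-precompact set whose closure contains at most countably many noncompact mm-spaces. Then for any $\ep>0$ there is an mm-space $X$ with $\cY\prec X$ and $\Box(X,\cP)<\ep$.
\end{thm}

The assumption holds for all GH-precompact sets, see Remark~\ref{rem;GH}, and for all $\Box$-convergent sequences. The next two theorems show that Theorem~\ref{thm;main} is sharp in its conclusion and in its assumption.

\begin{thm}\label{thm;three}
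There are a pyramid $\cP$ and three-point mm-spaces $Y_n\in\cP$ with uniform measures, whose distance matrices converge to that of a three-point space, such that no $X\in\cP$ dominates infinitely many $Y_n$.
\end{thm}

\begin{thm}\label{thm;far}
For any $\delta\in(0,1)$ there are a pyramid $\cP$ and a $\Box$-compact set $\cY\subset\cP$ of countable mm-spaces of diameter $2$ such that $\Box(X,\cP)\ge1-\delta$ for every mm-space $X$ with $\cY\prec X$.
\end{thm}

Theorem~\ref{thm;three} disproves \cite[Theorem~1.1]{KY2}, even if $X$ is allowed to be noncompact. The faulty step is pointed out in Remark~\ref{rem;gap}. Theorem~\ref{thm;far} says that the proposed extension to $\Box$-precompact sets fails even approximately.

The case $\cP=\cX$ is the following known result, which we use in the proof of Theorem~\ref{thm;main}.

\begin{thm}[Gromov {\cite[3$\frac12$.15.(f)]{G}}, Kazukawa--Yokota \cite{KY1}]\label{thm;G}
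Every $\Box$-precompact set $\cY\subset\cX$ satisfies $\cY\prec X$ for some mm-space $X$.
\end{thm}

Any mm-space is at box distance less than $1$ from the one-point space, which belongs to all pyramids. Hence Theorem~\ref{thm;far} cannot hold with $\delta=0$. If one admits extended, possibly nonseparable, spaces, then every pyramid is generated by a single space, as shown by Gigli--Suzuki--Vincini~\cite{GSV}. The difficulty in our problem is that $X$ has to be separable.

Compactness of the upper bound is a separate question, which we answer completely. Let $\Box_0$ be the box distance with no exceptional set, see Definition~\ref{def;box}.

\begin{thm}\label{thm;cpt}
For a nonempty set $\cY$ of compact mm-spaces, the following are equivalent.
\begin{enumerate}
\item $\cY\prec X$ for some compact mm-space $X$.
\item $\cY$ is totally bounded with respect to $\Box_0$.
\item For any pyramid $\cP\supset\cY$ and any $\ep>0$, there are compact mm-spaces $X$ and $W\in\cP$ with $\cY\prec X$ and $\Box_0(X,W)<\ep$.
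\end{enumerate}
\end{thm}

The sequence in Theorem~\ref{thm;three} satisfies (2), so the error in (3) is also necessary. We obtain the following application, where $W_2$ is the Wasserstein distance and $\Ent$ the relative entropy.

\begin{cor}\label{cor;CD}
Let $K>0$, $N\in(1,\infty)$ and $\ep>0$. There is a compact mm-space $X$ which dominates every essentially nonbranching ${\rm CD}^*(K,N)$ mm-space and satisfies
\[
W_2(\nu,\mu_X)\le\sqrt{\frac{2(N-1)}{KN}\Ent(\nu|\mu_X)}+\ep
\]
for all Borel probability measures $\nu$ on $X$.
\end{cor}

The case $\ep=0$ was deduced in \cite[Corollary~1.3]{KY2} from the false statement. We neither prove nor disprove that case.

Pyramids of compact metric spaces were also defined in \cite{KY2}. Part (1) below disproves \cite[Proposition~1.4]{KY2}, and part (2) replaces it.

\begin{prop}\label{prop;GH}
\begin{enumerate}
\item There are a pyramid $\cP$ of compact metric spaces and a GH-convergent sequence of three-point spaces in $\cP$ with no upper bound in $\cP$.
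\item If $\cP$ is a pyramid of compact metric spaces, $\cY\subset\cP$ is GH-precompact and $\ep>0$, then there is a compact metric space $X$ with $\cY\prec X$ and $d_{\rm GH}(X,\cP)<\ep$.
\end{enumerate}
\end{prop}

Sections~\ref{sec;pre} and \ref{sec;lem} contain definitions and lemmas. Theorem~\ref{thm;main} is proved in Section~\ref{sec;pf}, the two counterexamples are constructed in Section~\ref{sec;ex}, and the remaining statements are proved in Section~\ref{sec;cpt}.

\section{Preliminaries}\label{sec;pre}

This section fixes notation and lists the facts that we take from \cite{S}. Finite products always carry the maximum metric and, unless another measure is specified, the product measure. A measure which does not have full support defines an mm-space by restriction to its support. We let $U_r(x)$ denote an open ball and $|\pi|$ the total mass of a measure $\pi$.

\begin{defn}\label{def;box}
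A \emph{subcoupling} of mm-spaces $X$ and $Y$ is a nonzero Borel measure $\pi$ on $X\times Y$ whose marginals are at most $\mu_X$ and $\mu_Y$. It is a \emph{coupling} if $|\pi|=1$. Put
\[
\dis\pi:=\sup\{|d_X(x,x')-d_Y(y,y')|:(x,y),(x',y')\in\supp\pi\}
\]
and
\[
\Box(X,Y):=\inf_\pi\max\{1-|\pi|,\dis\pi\},\qquad
\Box_0(X,Y):=\inf_{|\pi|=1}\dis\pi .
\]
\end{defn}

This agrees with the definition of $\Box$ in \cite[Definition~4.4]{S}. Indeed, two parameters restricted to a Borel subset of $[0,1]$ induce a subcoupling. Conversely, one parametrizes $\pi$ on $[0,|\pi|]$ and the remainders of $\mu_X$ and $\mu_Y$ on the rest of $[0,1]$. The space $(\cX,\Box)$ is complete \cite[Theorem~4.14]{S}. We have $\Box\le\Box_0$, and $\Box_0$ is twice the $L^\infty$ Gromov--Wasserstein distance of M\'emoli~\cite{M}.

\begin{lem}[{\cite[Lemma~4.28]{S}}]\label{lem;precpt}
A set $\cY\subset\cX$ is $\Box$-precompact if and only if for any $\ep>0$ there is $\Delta<\infty$ such that each $Y\in\cY$ contains at most $\Delta$ Borel sets of diameter at most $\ep$ whose union has diameter at most $\Delta$ and measure at least $1-\ep$.
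\end{lem}

\begin{defn}
We say that $X$ \emph{dominates} $Y$, written $Y\prec X$, if some $1$-Lipschitz map $X\to Y$ pushes $\mu_X$ forward to $\mu_Y$. A \emph{pyramid} is a nonempty $\Box$-closed set $\cP\subset\cX$ which contains every space dominated by one of its members and in which any two members have a common upper bound.

For compact metric spaces, $Y\prec X$ means that there is a $1$-Lipschitz surjection $X\to Y$. Pyramids of compact metric spaces are defined in the same way, with $d_{\rm GH}$ in place of $\Box$.
\end{defn}

The set $\cP_X:=\{Y:Y\prec X\}$ is a pyramid, and in particular closed, in both settings; see \cite[Chapter~6]{S} and \cite[Lemma~2.13]{KY2}. If $W_1\prec W_2\prec\cdots$ are mm-spaces, then the closure of $\bigcup_N\cP_{W_N}$ is a pyramid, because a subsequence of $\{\cP_{W_N}\}$ converges weakly to a pyramid \cite[Theorem~6.22]{S} and, by monotonicity, the limit is this closure. We call it the pyramid \emph{generated} by $\{W_N\}$.

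\begin{rem}[cf.~{\cite[Lemma~3.8]{KY2}}]\label{rem;join}
If $Y_1,\dots,Y_k$ belong to a pyramid $\cP$, then there is a probability measure $\mu_W$ on $\prod_iY_i$ with marginals $\mu_{Y_i}$ which defines an mm-space $W\in\cP$. To see this, take a common upper bound in $\cP$ and push its measure forward by the product of the $k$ maps.
\end{rem}

\section{Auxiliary lemmas}\label{sec;lem}

The first two lemmas of this section serve Theorem~\ref{thm;main}, and the other two serve the counterexamples.

\begin{lem}[cf.~\cite{KY1}]\label{lem;local}
Let $Y$ be an mm-space and $\ep\in(0,1)$. Let $A_1,\dots,A_m\subset Y$ be disjoint Borel sets of positive measure and diameter at most $\ep$, and let $a_j\in A_j$. Then every $Z$ in some open $\Box$-neighborhood of $Y$ carries probability measures $\nu_{Z,1},\dots,\nu_{Z,m}$ with
\[
(1-\ep)\sum_j\mu_Y(A_j)\nu_{Z,j}\le\mu_Z
\quad\text{and}\quad
|d_Z(z,z')-d_Y(a_j,a_l)|\le3\ep
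\]
for all $j,l$, $z\in\supp\nu_{Z,j}$ and $z'\in\supp\nu_{Z,l}$.
\end{lem}

\begin{proof}
Put $r:=\ep\min_j\mu_Y(A_j)$. If $\Box(Y,Z)<r$, take a subcoupling $\pi$ with $|\pi|>1-r$ and $\dis\pi<r$. Then $\pi(A_j\times Z)\ge\mu_Y(A_j)-r\ge(1-\ep)\mu_Y(A_j)$, so that $\nu_{Z,j}:=\pi(A_j\times\cdot\,)/\pi(A_j\times Z)$ satisfy the first inequality. Every point of $\supp\nu_{Z,j}$ is a limit of points $z$ with $(y,z)\in\supp\pi$ for some $y\in A_j$. This gives the second one.
\end{proof}

\begin{rem}\label{rem;GH}
A GH-precompact set $\cY$ of compact mm-spaces is $\Box$-precompact by Lemma~\ref{lem;precpt}. If $Y\in\overline\cY$ has $m$ points at mutual distances at least $5\ep$, then Lemma~\ref{lem;local}, applied to small balls around them, shows that some member of $\cY$ has $m$ points at mutual distances at least $2\ep$. Thus $m$ is bounded in terms of $\ep$, and every $Y\in\overline\cY$ is compact.
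\end{rem}

We next strengthen Theorem~\ref{thm;G} so that prescribed decompositions of the measures are respected.

\begin{lem}\label{lem;glue}
Let $\cY\ne\emptyset$ be $\Box$-precompact and let $m_a>0$, $a\in F$, be finitely many numbers with sum $1$. Suppose that $\mu_Z=\sum_am_a\nu_{Z,a}$ with probability measures $\nu_{Z,a}$ for each $Z\in\cY$. Then there are an mm-space $X$, a decomposition $\mu_X=\sum_am_a\nu_a$ into probability measures, and maps $h_Z:X\to Z$ with $(h_Z)_*\nu_a=\nu_{Z,a}$ and
\[
d_X(x,x')=\sup_{Z\in\cY}d_Z(h_Z(x),h_Z(x'))\quad\text{for all }x,x'\in X.
\]
In particular, $\cY\prec X$.
\end{lem}

\begin{proof}
Put $m:=\min_am_a$. Since $\nu_{Z,a}\le\mu_Z/m$, the spaces $(Z,d_Z,\nu_{Z,a})$ form a $\Box$-precompact set by Lemma~\ref{lem;precpt}. Theorem~\ref{thm;G} provides an mm-space $G$ and $1$-Lipschitz maps $h_{Z,a}:G\to Z$ which push $\mu_G$ forward to $\nu_{Z,a}$. On $F\times G$ define $h_Z(a,g):=h_{Z,a}(g)$ and $\rho:=\sup_Zd_Z(h_Z(\cdot),h_Z(\cdot))$. We have $\rho\le d_G$ on each $\{a\}\times G$.

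To see that $\rho$ is finite, take a ball $B\subset G$ with $\mu_G(B)>1/2$. By Lemma~\ref{lem;precpt} there is $\Delta<\infty$ such that each $Z\in\cY$ has a Borel set $K_Z$ with $\diam K_Z\le\Delta$ and $\mu_Z(K_Z)>1-m/2$. Then $\nu_{Z,a}(K_Z)>1/2$, so $h_{Z,a}(B)$ meets $K_Z$. Hence $\rho\le\Delta+2\diam B$ on $F\times B$.

Thus $\rho$ is a finite continuous pseudo-metric on $F\times G$. Let $X$ be the completion of its metric quotient and $\nu_a$ the image of $\delta_a\otimes\mu_G$. The maps $h_Z$ extend to $X$, and the formula for $d_X$ persists by continuity.
\end{proof}

\begin{lem}\label{lem;transfer}
Let $Y_1,Y_2,\dots$ be discrete mm-spaces and $\cP$ the pyramid generated by $W_N:=Y_1\times\dots\times Y_N$. Suppose that $\Box(X,\cP)<\ep<1$. Then for all large $N$ there is a subcoupling $\pi$ of $W:=W_N$ and $X$ with $|\pi|>1-\ep$ and the following property.

Let $\nu\le\mu_W$ be the first marginal of $\pi$ and $K:=\supp\nu$. If $f:X\to Z$ is $1$-Lipschitz and all nonzero distances in $Z$ exceed $\ep$, then there is $g:K\to Z$ with $g(w)=f(x)$ for all $(w,x)\in\supp\pi$. It satisfies $g_*\nu\le f_*\mu_X$ and
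\[
d_Z(g(w),g(w'))\le d_W(w,w')+\ep\quad\text{for all }w,w'\in K.
\]
\end{lem}

\begin{proof}
For all large $N$ there are a $1$-Lipschitz measure-preserving map $h:W\to X'$ and a subcoupling $\pi'$ of $X'$ and $X$ with $|\pi'|>1-\ep$ and $\dis\pi'<\ep$. As $W$ is countable, we may put
\[
\pi:=\sum_{w\in W}\frac{\mu_W(\{w\})}{\mu_{X'}(\{h(w)\})}\,\delta_w\otimes\pi'(\{h(w)\}\times\cdot\,).
\]
This is a subcoupling with $|\pi|=|\pi'|$, and $(w,x)\in\supp\pi$ implies $(h(w),x)\in\supp\pi'$. Therefore $d_X(x,x')\le d_W(w,w')+\ep$ for $(w,x),(w',x')\in\supp\pi$. The case $w=w'$ shows that $g$ is well defined, and the other assertions follow.
\end{proof}

\begin{lem}\label{lem;bessel}
Let $E_1,\dots,E_m$ be independent events in a probability space $(\Omega,\mu)$. Suppose that $h:\Omega\to[0,1]$ satisfies $\int h\,d\mu\ge\delta>0$ and $\int_{E_j}h\,d\mu\le\delta\mu(E_j)/2$ for all $j$. Then $\sum_j\mu(E_j)\le4/\delta^2$.
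\end{lem}

\begin{proof}
We may assume that $\mu(E_j)>0$. The functions $e_j:=(1_{E_j}-\mu(E_j))/\sqrt{\mu(E_j)}$ are orthogonal, have norm at most $1$, and satisfy $\langle h,e_j\rangle\le-\delta\sqrt{\mu(E_j)}/2$. Apply Bessel's inequality.
\end{proof}

\section{Proof of Theorem~\ref{thm;main}}\label{sec;pf}

We join finitely many members of $\overline\cY$ inside $\cP$ and set aside a small mass to correct the measures of all other members. The use of such a reserve is taken from the proof of Theorem~\ref{thm;G} in \cite{KY1}.

\begin{proof}[Proof of Theorem~\ref{thm;main}]
Replacing $\cY$ by its closure, we assume that it is nonempty and $\Box$-compact. Fix $\ep\in(0,1)$. For each $Y\in\cY$ choose finitely many disjoint Borel sets of positive measure and diameter at most $\ep$, and let $\eta_Y$ be the measure of the complement of their union. We can have $\eta_Y=0$ if $Y$ is compact, and $\eta_Y$ as small as we like otherwise. By the assumption we may therefore arrange that
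\begin{equation}\label{eq;sum}
\sum_{Y\in\cY}\eta_Y\le\ep.
\end{equation}

The neighborhoods given by Lemma~\ref{lem;local} for finitely many distinct spaces $Y_1,\dots,Y_k\in\cY$ cover $\cY$. Denote the sets chosen in $Y_i$ by $A_{i,j}$ and their marked points by $a_{i,j}$. Assign to each $Z\in\cY$ the index $i(Z)$ of a neighborhood containing it, with $i(Y_i)=i$, and let $\nu_{Z,j}$ be the corresponding measures.

Take $W\in\cP$ for $Y_1,\dots,Y_k$ as in Remark~\ref{rem;join}. Let $\Phi$ be the finite set of multi-indices $\phi$ for which $A_\phi:=\prod_iA_{i,\phi(i)}$ has positive $\mu_W$-measure. Put
\[
m_\phi:=(1-\ep)\mu_W(A_\phi),\qquad m_0:=1-\sum_{\phi\in\Phi}m_\phi .
\]
By \eqref{eq;sum} we have $\sum_\phi\mu_W(A_\phi)\ge1-\ep$, and hence $\ep\le m_0\le2\ep$. For $Z\in\cY$ with $i=i(Z)$, put $\nu_{Z,\phi}:=\nu_{Z,\phi(i)}$. Then
\[
\sum_{\phi\in\Phi}m_\phi\nu_{Z,\phi}\le(1-\ep)\sum_j\mu_{Y_i}(A_{i,j})\nu_{Z,j}\le\mu_Z,
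\]
so the difference of the two ends is $m_0\nu_{Z,0}$ for a probability measure $\nu_{Z,0}$. Lemma~\ref{lem;glue} with $F=\Phi\sqcup\{0\}$ yields $X$, $\nu_a$ and $h_Z$, and we have $\cY\prec X$.

Let $\phi,\psi\in\Phi$ and $D_i:=d_{Y_i}(a_{i,\phi(i)},a_{i,\psi(i)})$. If $x\in\supp\nu_\phi$ and $x'\in\supp\nu_\psi$, then $h_Z(x)\in\supp\nu_{Z,\phi}$ and $h_Z(x')\in\supp\nu_{Z,\psi}$. Lemma~\ref{lem;local} gives $|d_Z(h_Z(x),h_Z(x'))-D_{i(Z)}|\le3\ep$. Taking the supremum over $Z$, we obtain
\[
|d_X(x,x')-\max_iD_i|\le3\ep.
\]
On the other hand, $|d_W(w,w')-\max_iD_i|\le2\ep$ for $w\in A_\phi$ and $w'\in A_\psi$. Hence the subcoupling
\[
\pi:=(1-\ep)\sum_{\phi\in\Phi}\nu_\phi\otimes\mu_W|_{A_\phi}
\]
of $X$ and $W$ has $|\pi|\ge1-2\ep$ and $\dis\pi\le5\ep$. Thus $\Box(X,\cP)\le5\ep$, and $\ep$ was arbitrary.
\end{proof}

\section{Proofs of Theorems~\ref{thm;three} and \ref{thm;far}}\label{sec;ex}

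Both pyramids in this section are generated by products, as in Lemma~\ref{lem;transfer}.

\begin{proof}[Proof of Theorem~\ref{thm;three}]
Let $Y_n:=\{a,b,c\}$ have the uniform measure and the metric
\[
d_{Y_n}(a,b)=5+\frac1n,\qquad d_{Y_n}(a,c)=5-\frac1n,\qquad d_{Y_n}(b,c)=2.
\]
Let $\cP$ be generated by $W_N:=Y_1\times\dots\times Y_N$. Suppose that $X\in\cP$ admits $1$-Lipschitz measure-preserving maps $f_n:X\to Y_n$ for infinitely many $n$. Finitely many Borel sets of diameter less than $2$ cover a part of $X$ of measure at least $9/10$, and each $f_n$ is constant on each of them. So there are $n<m$ with $\mu_X(f_n\ne f_m)\le1/10$.

Let $0<\ep<1/(n(n+1))$. Apply Lemma~\ref{lem;transfer} with $N>n$ to get $\nu$, $K$, and maps $g_n,g_m$ corresponding to $f_n,f_m$. Then $\nu(g_n\ne g_m)\le1/10$, and each of $g_n,g_m$ takes each value on a set of $\nu$-measure at least $1/3-\ep$. Write $W_N=W_n\times V$. We make two observations.
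\begin{enumerate}
\item[(i)] If $W_n\times\{z\}\subset K$, then $g_m$ equals $a$ either everywhere or nowhere on $W_n\times\{z\}$. Indeed, every point of $W_n$ is within $5-1/n$ of $(c,\dots,c)$, and $5-1/n+\ep<5-1/m$.
\item[(ii)] For any $\xi\in W_n$, the map $g_n$ does not take both values $a$ and $b$ on $K\cap(\{\xi\}\times V)$. Indeed, $\diam V+\ep=5+1/(n+1)+\ep<5+1/n$.
\end{enumerate}

Let $S$ be the set of $z\in V$ such that $W_n\times\{z\}\subset K$ and $g_m=a$ there. The set of $z$ with $W_n\times\{z\}\not\subset K$ has measure at most $3^n\ep$, so (i) gives $\mu_V(S)\ge1/3-(3^n+1)\ep$. Let $R$ be the set of $\xi\in W_n$ such that $g_n(\xi,z)=b$ for some $z$. Then $\mu_{W_n}(R)\ge1/3-\ep$. On $R\times S\subset K$ we have $g_m=a$ and, by (ii), $g_n\ne a$. Therefore
\[
\frac1{10}\ge\nu(R\times S)\ge\mu_{W_n}(R)\mu_V(S)-\ep.
\]
Letting $\ep\to0$, we get $1/10\ge1/9$, a contradiction.
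\end{proof}

\begin{rem}\label{rem;gap}
The compactness asserted in \cite[Theorem~1.1]{KY2} already fails for $\cP=\cX$. A compact space has only finitely many $1$-Lipschitz maps to $\{0,1\}$, so it cannot dominate all the spaces $\{0,1\}$ with masses $1/n$ and $1-1/n$.

The error is in the proof of \cite[Claim~4.2]{KY2}. In the notation there, the inequality $d_Y({\rm pt}_{Y,n,i'},{\rm pt}_{Y,n,j'})\le d_{V_n}(\phi',\psi')$ can fail when $\phi'=\psi'$. The right side is then $0$ by definition, while $i'$ and $j'$ may be different elements of $\phi'(Y)$.
\end{rem}

We turn to Theorem~\ref{thm;far}. Our spaces consist of a finite core and an infinite tail which spells out a sequence $t$. A map from a large part of a product to such a space must essentially be a coordinate on the core. It must then follow the tail of that coordinate for as long as the tail is present in the domain. So many tails have to be cut, and this costs too much measure.

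Fix $\delta\in(0,1)$. For an odd integer $q\ge19$ put
\[
\eta:=\frac15\Bigl(\frac\delta{24}\Bigr)^6,\quad
\theta:=q^{-2},\quad
\tau:=\frac{1-\theta}q,\quad
\lambda:=6\tau,\quad
\gamma:=\frac{\lambda^2}\eta .
\]
Since $\tau\sim q^{-1}$ and $\gamma=O(q^{-2})$, we can fix $q$ so large that
\begin{equation}\label{eq;q}
\lambda\le\frac\delta{24},\qquad
\gamma<\eta,\qquad
\gamma+\theta\le\frac{\delta\tau}4,\qquad
\tau+4\theta+2(q+1)\gamma\le\frac\delta2 .
\end{equation}

Let $\Lambda_1:=\{3\}$. For $n\ge2$ let $\Lambda_n$ be $\{4,5\}$, $\{6,7\}$ or $\{8,9\}$ according as $n\equiv0$, $1$ or $2$ modulo $3$. Put $\cT:=\prod_n\Lambda_n$, a Cantor set, and $C:=\mathbb Z/q\mathbb Z$. For $t\in\cT$ define
\[
Y_t:=C\sqcup\{p_1,p_2,\dots\},\qquad
\mu_{Y_t}(\{u\}):=\tau\ \ (u\in C),\qquad
\mu_{Y_t}(\{p_n\}):=2^{-n}\theta .
\]
The pairs at distance $2$ are
\[
\{u,u+1\}\ \ (u\in C),\qquad\{p_n,0\},\qquad\{p_n,t_n\},\qquad\{p_n,p_m\}\ \ (|n-m|\ge2),
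\]
and all other pairs of distinct points are at distance $1$. For $y\in Y_t$, let $F(y)$ be the set of points of $C$ at distance $2$ from $y$. It consists of two points, whose cyclic distance is $2$ if $y\in C$ and $t_n$ if $y=p_n$.

We call two points of a finite product of these spaces \emph{adjacent} if their distance is at most $1$. Every point is adjacent to itself.

The next lemma is a Hoffman-type bound with a stability statement. The method is that of Alon--Dinur--Friedgut--Sudakov~\cite{ADFS} for independent sets in graph products, cf.~\cite{FKN}.

\begin{lem}\label{lem;spec}
Let $V$ be a finite product of spaces $Y_t$. Let $A,B\subset V$ have measures $\alpha,\beta$, and suppose that no point of $A$ is adjacent to a point of $B$.
\begin{enumerate}
\item We have $\alpha\beta\le\lambda^2$.
\item If $\alpha,\beta\ge\delta\tau/2$, then $\mu_V(A\mid w_i=v)\ge\eta$ for some coordinate $i$ and some point $v$ of the $i$-th factor.
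\end{enumerate}
\end{lem}

\begin{proof}
On a factor with measure $\mu$, consider the self-adjoint operator
\[
Tf(y):=\int f\,d\mu+\sum_{y':\,d(y,y')=2}(f(y)-f(y'))\mu(\{y'\}).
\]
It fixes constants, and $Tf(y)$ depends only on the values of $f$ at points adjacent to $y$. The points at distance $2$ from a given point have total mass at most $2\tau+\theta\le3\tau$. Hence, for $f$ of mean zero,
\[
0\le\langle Tf,f\rangle=\frac12\sum_{d(y,y')=2}(f(y)-f(y'))^2\mu(\{y\})\mu(\{y'\})\le\lambda\|f\|_2^2 .
\]

Denote the tensor product of these operators again by $T$. We have the orthogonal decomposition $L^2(V)=\bigoplus_SH_S$, where $H_S$ is the tensor product of the mean-zero functions of the coordinates in $S$ and the constants in the others. The operator $T$ preserves $H_S$ and has norm at most $\lambda^{\#S}$ on it. The component of $1_A$ in $H_{\{i\}}$ is $L_i:=\mu_V(A\mid w_i)-\alpha$. Put $L:=\sum_iL_i$ and $s:=\|L\|_2^2\le\alpha$. Since $\langle T1_A,1_B\rangle=0$,
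\[
\alpha\beta\le\|T1_A-\alpha\|_2\sqrt\beta\le\min\{\lambda\sqrt\alpha,\ \lambda\sqrt s+\lambda^2\sqrt\alpha\}\sqrt\beta .
\]
This proves (1). Under the assumption of (2), it also gives
\[
\sqrt{s/\alpha}\ge\sqrt{\alpha\beta}/\lambda-\lambda\ge\delta/12-\lambda\ge\delta/24 .
\]
Suppose that the conclusion of (2) fails. Then $s\le\alpha<\eta$ and $|L_i|\le\eta$. The $L_i$ are independent and have mean zero, so $\|L\|_4^4\le\eta^2s+3s^2\le4\eta s$. By H\"older's inequality, $s^4=\langle L,1_A\rangle^4\le4\eta s\alpha^3$. Thus $5\eta=(\delta/24)^6\le(s/\alpha)^3\le4\eta$, which is absurd.
\end{proof}

\begin{lem}\label{lem;rigid}
Let $W:=Y_{s^1}\times\dots\times Y_{s^N}$ with $N\ge2$ and $s^i\in\cT$, and let $K\subset W$. Put
\[
n_i:=\inf\{n:\mu_W(K\mid w_i=p_n)<\delta/2\}\in\mathbb N\cup\{\infty\}.
\]
Suppose that $g:K\to Y_t$ is $1$-Lipschitz and $\mu_W(g^{-1}(u))\ge\delta\tau/2$ for all $u\in C$. Then there are a coordinate $i$ and a rotation or reflection $\sigma$ of $C$ such that
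\begin{enumerate}
\item $\mu_W(\{w\in K:g(w)\in C,\ w_i\ne\sigma(g(w))\})\le\theta+q\gamma$, and
\item $t_n=s^i_n$ for all $n<n_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A_u:=g^{-1}(u)$ for $u\in Y_t$. For $u\in C$, no point of $A_u$ is adjacent to a point of $A_{u\pm1}$. Let $i$ be a coordinate given by Lemma~\ref{lem;spec}(2) for $A_0$ and $A_1$. Write $W=Y_{s^i}\times V$ and $A_u^y:=\{z\in V:(y,z)\in A_u\}$. We say that $y$ is \emph{heavy} for $u$ if $\mu_V(A_u^y)\ge\eta$. Some point is heavy for $0$.

Let $u\in C$, let $u'=u\pm1$, and let $v$ be heavy for $u$. By Lemma~\ref{lem;spec}(1),
\begin{equation}\label{eq;slice}
\mu_V(A_{u'}^y)\le\gamma\quad\text{for every $y$ adjacent to $v$}.
\end{equation}
Consequently,
\[
\frac{\delta\tau}2\le\mu_W(A_{u'})\le\gamma+\theta+\tau\sum_{y\in F(v)}\mu_V(A_{u'}^y).
\]
By \eqref{eq;q}, one of the two points $y\in F(v)$ has $\mu_V(A_{u'}^y)\ge\delta/8\ge\eta$. Going once around $C$, we find for each $u\in C$ a point $\sigma(u)\in C$ which is heavy for $u$.

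As $\gamma<\eta$, \eqref{eq;slice} forces $\sigma(u+1)-\sigma(u)=\pm1$ for all $u\in C$. The sum of these $q$ signs is odd and divisible by $q$, so they are all equal. Hence $\sigma$ is a rotation or a reflection. Every $y\in C\setminus\{\sigma(u)\}$ is adjacent to $\sigma(u-1)$ or $\sigma(u+1)$, so $\mu_V(A_u^y)\le\gamma$ by \eqref{eq;slice}. Summing over $u$ and $y$, and adding $\mu_W(w_i\notin C)=\theta$, we obtain (1).

We now prove by induction on $n<n_i$ that $t_n=s^i_n$ and that $p_n$ is heavy for $p_n$. Consider the sets $A_u^{\sigma(u)}$ for $u\in C$ and, if $n\ge2$, the set $A_{p_{n-1}}^{p_{n-1}}$. Each has measure at least $\eta$. By Lemma~\ref{lem;spec}(1), each has a neighbor of every $z\in V$ outside a set of measure at most $\gamma$. Let $Z$ be the set of $z$ with $(p_n,z)\in K$ which have a neighbor in all of these sets. Then
\[
\mu_V(Z)\ge\delta/2-(q+1)\gamma\ge\delta/4\ge\eta .
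\]

Let $z\in Z$ and $y:=g(p_n,z)$. If $u\in C$ and $\sigma(u)\notin\{0,s^i_n\}$, then $(p_n,z)$ is adjacent to a point of $A_u$, so $y$ is adjacent to $u$. Hence $F(y)=\sigma^{-1}(\{0,s^i_n\})$. These two points are at cyclic distance $s^i_n\ge3$, so $y=p_m$ for some $m$ with $t_m=s^i_n\in\Lambda_n$. If $n=1$, this forces $m=1$. If $n\ge2$, then $(p_n,z)$ is also adjacent to a point of $A_{p_{n-1}}$, so $m\in\{n-2,n-1,n\}$, and $t_m\in\Lambda_n$ forces $m=n$. Thus $t_n=s^i_n$ and $Z\subset A_{p_n}^{p_n}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm;far}]
Take an integer $k$ with
\[
k':=k-\frac4{\delta^2\tau}>\frac{16}{\delta^2\theta},
\]
and let $\cY$ consist of the $k$-th powers $Y_t^k$, $t\in\cT$. If $t$ and $t'$ agree in the first $n$ places, then $\Box(Y_t^k,Y_{t'}^k)\le k2^{-n}$. So $\cY$ is a continuous image of $\cT$ and is $\Box$-compact. Take a dense sequence $\{s^i\}$ in $\cT$, and let $\cP$ be generated by $W_N:=Y_{s^1}\times\dots\times Y_{s^N}$. Every neighborhood of $t\in\cT$ contains $s^i$ for infinitely many $i$, and $\cP$ is closed. Hence $\cY\subset\cP$.

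Suppose that $\cY\prec X$ and $\Box(X,\cP)<1-\delta$. Lemma~\ref{lem;transfer} gives $W=W_N$ with $N\ge2$ and a measure $\nu\le\mu_W$ with $|\nu|>\delta$ and support $K$. These do not depend on $t$, and neither do the numbers $n_i$ of Lemma~\ref{lem;rigid}.

Fix $t\in\cT$. Lemma~\ref{lem;transfer} gives a map $g=(g_1,\dots,g_k):K\to Y_t^k$ with $g_*\nu\le\mu_{Y_t^k}$. It is $1$-Lipschitz because all distances are integers. Call $j$ \emph{bad} if $\nu(g_j=u_j)<\delta\tau/2$ for some $u_j\in C$, and \emph{good} otherwise. Apply Lemma~\ref{lem;bessel} to the density of $g_*\nu$ and the events $\{y_j=u_j\}\subset Y_t^k$ for bad $j$. It shows that at most $4/(\delta^2\tau)$ indices are bad. For each good $j$, let $i(j)$ and $\sigma_j$ be given by Lemma~\ref{lem;rigid} for $g_j$.

The coordinates $i(j)$ are distinct. Indeed, suppose that $i(j)=i(l)$ with $j\ne l$. We have $\nu(g_j\notin C)\le\theta$, and likewise for $l$. By Lemma~\ref{lem;rigid}(1), outside a set of $\nu$-measure at most $4\theta+2q\gamma$ we have $g_j,g_l\in C$ and $\sigma_j(g_j)=\sigma_l(g_l)$. Since $g_*\nu\le\mu_{Y_t^k}$, the latter event has $\nu$-measure at most $q\tau^2\le\tau$. Then $|\nu|\le\delta/2$ by \eqref{eq;q}, which is false.

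By Lemma~\ref{lem;rigid}(2), every $t\in\cT$ therefore lies in at least $k'$ of the sets
\[
\cT_i:=\{t\in\cT:t_n=s^i_n\text{ for all }n<n_i\},\qquad i=1,\dots,N.
\]
The uniform product measure of $\cT_i$ is at most $4\cdot2^{-n_i}$, and is $0$ if $n_i=\infty$. Integrating over $\cT$, and applying Lemma~\ref{lem;bessel} to $1_K$ and the independent events $\{w_i=p_{n_i}\}\subset W$, we obtain
\[
k'\le4\sum_{n_i<\infty}2^{-n_i}=\frac4\theta\sum_{n_i<\infty}\mu_W(w_i=p_{n_i})\le\frac{16}{\delta^2\theta}.
\]
This contradicts the choice of $k$.
\end{proof}

\section{Proofs of Theorem~\ref{thm;cpt}, Corollary~\ref{cor;CD} and Proposition~\ref{prop;GH}}\label{sec;cpt}

This last section deals with compact upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm;cpt}]
Taking $\cP=\cX$ shows that (3) implies (1).

Assume (1), and let $f_Y:X\to Y$ be $1$-Lipschitz and measure-preserving. The functions $\rho_Y:=d_Y(f_Y(\cdot),f_Y(\cdot))$ on $X\times X$ are uniformly bounded and equicontinuous. The coupling $(f_Y,f_Z)_*\mu_X$ shows that $\Box_0(Y,Z)\le\|\rho_Y-\rho_Z\|_\infty$. So (2) follows from the Arzel\`a--Ascoli theorem.

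Assume (2). For $n\ge1$ put $\ep_n:=2^{-n-1}\ep$, and take a finite set $\cN_n\subset\cY$ with $\Box_0(Y,\cN_n)<\ep_n$ for all $Y\in\cY$. We regard the $\cN_n$ as disjoint index sets, with union $\cN$. For $Y\in\cN_{n+1}$ choose a parent $Y^-\in\cN_n$ and a coupling $\pi_Y$ of $Y^-$ and $Y$ with $\dis\pi_Y<\ep_n$. Take $W\in\cP$ for the members of $\cN_1$ as in Remark~\ref{rem;join}.

Define a probability measure $\mu_X$ on the compact product $\prod_{Y\in\cN}Y$ as follows. The coordinates in $\cN_1$ have joint law $\mu_W$. Each further coordinate $x_Y$ is drawn from the disintegration of $\pi_Y$ over $x_{Y^-}$. On $X:=\supp\mu_X$ we have $(x_{Y^-},x_Y)\in\supp\pi_Y$. Hence the continuous pseudo-metrics
\[
\rho_n(x,x'):=\max\{d_Y(x_Y,x'_Y):Y\in\cN_1\sqcup\dots\sqcup\cN_n\}
\]
satisfy $\rho_n\le\rho_{n+1}\le\rho_n+\ep_n$ on $X$. Their uniform limit $d_X$ is a continuous metric on the compact space $X$, so it makes $X$ a compact mm-space. The projections show that $X$ dominates every member of $\cN$. These are $\Box$-dense in $\cY$ and $\cP_X$ is closed, so $\cY\prec X$. Finally, $\rho_1\le d_X\le\rho_1+\ep/2$ gives $\Box_0(X,W)\le\ep/2$.
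\end{proof}

For measures on a fixed space, the role of connectedness in the following lemma is known from Jylh\"a--Rajala \cite[Theorem~1.3]{JR}.

\begin{lem}\label{lem;conn}
Let $\cY$ be a set of compact connected mm-spaces such that $\inf\{\mu_Y(U_r(y)):Y\in\cY,\ y\in Y\}>0$ for every $r>0$. Then $\cY$ is totally bounded with respect to $\Box_0$.
\end{lem}

\begin{proof}
Fix $r>0$ and let $m$ be the above infimum. In $Y\in\cY$ take a maximal family $y_1,\dots,y_L$ with mutual distances at least $2r$, and a Borel partition $\{A_j\}$ with $U_r(y_j)\subset A_j\subset U_{2r}(y_j)$. Then $\alpha_j:=\mu_Y(A_j)\ge m$ and $L\le1/m$. Join $j$ and $l$ if $d_Y(y_j,y_l)<4r$. This graph is connected because $Y$ is, and so $d_Y(y_j,y_l)\le4rL$ for all $j,l$.

We can thus split $\cY$ into finitely many classes with the following property. If $Y$ and $Z$ are in the same class, and $z_j$, $B_j$, $\beta_j$ are the data of $Z$, then the two graphs on $\{1,\dots,L\}$ coincide, $|d_Y(y_j,y_l)-d_Z(z_j,z_l)|\le r$, and $\sum_j|\alpha_j-\beta_j|\le m$.

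For a nonempty proper subset $S\subset\{1,\dots,L\}$, the set $S^+$ of vertices in $S$ or joined to $S$ is strictly larger than $S$. Hence $\alpha(S)\le\beta(S)+m\le\beta(S^+)$. By the weighted form of Hall's marriage theorem, $\alpha$ and $\beta$ have a coupling $(c_{jl})$ supported on pairs which are equal or joined. The coupling $\sum_{j,l}c_{jl}\,\mu_Y(\cdot\mid A_j)\otimes\mu_Z(\cdot\mid B_l)$ has distortion at most $4r+8r+r+4r$. So $\Box_0(Y,Z)\le17r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor;CD}]
Let $\cY$ be the set of essentially nonbranching ${\rm CD}^*(K,N)$ mm-spaces. They satisfy ${\rm CD}(K(N-1)/N,N)$ by \cite{BS}. By the Bonnet--Myers and Bishop--Gromov theorems \cite{St}, they are compact geodesic spaces with $\mu_Y(U_r(y))\ge(r/D)^N$ for $0<r\le D$, where $D=D(K,N)$. So Lemma~\ref{lem;conn} applies.

By Cavalletti--Mondino \cite[Theorem~1.6]{CM}, each $Y\in\cY$ satisfies the Talagrand inequality $W_2(\nu,\mu_Y)^2\le\frac{2(N-1)}{KN}\Ent(\nu|\mu_Y)$. The mm-spaces satisfying this inequality form a pyramid $\cP$; see the references after \cite[Corollary~1.3]{KY2}, which are independent of the main theorem there. Theorem~\ref{thm;cpt} gives compact spaces $X\succ\cY$ and $W\in\cP$, and a coupling $\pi$ of them with $\dis\pi<\ep$.

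We may assume that $\nu=h\mu_X$ for a density $h$. Let $\nu'$ be the second marginal of $h(x)\pi$. Jensen's inequality gives $\Ent(\nu'|\mu_W)\le\Ent(\nu|\mu_X)$. Glue $h(x)\pi$, an optimal coupling of $\nu'$ and $\mu_W$, and $\pi$. This produces random points $x,w,w',x'$ with laws $\nu,\nu',\mu_W,\mu_X$ and $d_X(x,x')\le d_W(w,w')+\ep$. Hence $W_2(\nu,\mu_X)\le W_2(\nu',\mu_W)+\ep$, and the Talagrand inequality on $W$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop;GH}]
(1) Let $Y_n$ and $W_N$ be as in the proof of Theorem~\ref{thm;three}. Let $\cP$ consist of the compact metric spaces $X$ such that, for any $\ep>0$ and all large $N$, there is a map $h:W_N\to X$ with $\ep$-dense image and $d_X(h(w),h(w'))\le d_{W_N}(w,w')+\ep$. This set is closed, downward closed, and contains every $Y_n$. If $Y,Z\in\cP$, the images of the paired maps $W_N\to Y\times Z$ have a Hausdorff limit along some sequence $\ep\to0$. The limit belongs to $\cP$ and projects onto $Y$ and $Z$. So $\cP$ is a pyramid.

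Suppose that $X\in\cP$ has $1$-Lipschitz surjections $f_n:X\to Y_n$ for all $n$. Since $X$ is covered by finitely many sets of diameter less than $2$, we have $f_n=f_m$ for some $n<m$. Take $h$ with $\ep<1/(n(n+1))$ and $N>n$. Then $g:=f_n\circ h$ is surjective, and observations (i) and (ii) in the proof of Theorem~\ref{thm;three} hold with $K=W_N$ and $g_n=g_m=g$. If $g(\xi,z)=b$ and $g(\xi',z')=a$, then $g(\xi,z')=a$ by (i), contradicting (ii).

(2) We adapt the proof of Theorem~\ref{thm;cpt}. Choose finite GH-nets $\cN_n\subset\cY$ and parents so that each $Y\in\cN_{n+1}$ has a closed correspondence $R_Y\subset Y^-\times Y$ of distortion less than $\ep_n$. Let $W\in\cP$ be the image in $\prod_{Y\in\cN_1}Y$ of an upper bound of $\cN_1$ in $\cP$. Let $X\subset\prod_{Y\in\cN}Y$ be the closed set of points whose $\cN_1$-part lies in $W$ and which satisfy $(x_{Y^-},x_Y)\in R_Y$ for all $Y\in\cN\setminus\cN_1$. Each index has at most one parent, so $X$ projects onto $W$ and onto every factor. As before, $d_X:=\lim_n\rho_n$ makes $X$ a compact metric space with $\cY\prec X$ and $\rho_1\le d_X\le\rho_1+\ep/2$. Thus $d_{\rm GH}(X,W)<\ep$.
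\end{proof}

\end{document}
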